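\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\qed}{\hfill$\square$}

\title{Isospectral sets of plane domains for the Dirac operator.\\
Infinite mass boundary conditions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the inverse spectral problem for the Dirac operator with infinite mass boundary conditions on smooth plane domains of any connectivity. We prove that every isospectral set is precompact in the $C^\infty$ topology, even if finitely many eigenvalues are left free. The proof rests on an explicit formula for the leading part of the heat invariants and on the sign of the multiple reflections inside a narrow neck. As an application, we show that the disk is determined by its spectrum.
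\end{abstract}

\section{Introduction}

Kac \cite{Kac} asked whether the eigenvalues of the Laplacian determine a plane domain. They do not \cite{GWW}, but isospectral sets are compact. Melrose \cite{Mel} bounded the curvature of the boundary, with all its derivatives, by means of the heat invariants. Osgood, Phillips and Sarnak \cite{OPS1,OPS2} then used the regularized determinant to exclude the formation of narrow necks.

For the Dirac operator, confinement is described by the infinite mass, or MIT bag, boundary condition. Berry and Mondragon \cite{BM} introduced the resulting ``neutrino billiards'', which now serve as models of graphene quantum dots.

Much less is known about the inverse problem in this case. The first terms of the Weyl law appear in \cite{BM}, and the first heat invariants follow from the work of Branson and Gilkey \cite{BG}. Kac's question was taken up in \cite{Yu}, where it was found numerically that known isospectral drums cease to be isospectral as neutrino billiards. To our knowledge, no result limits the size of an isospectral set. The theory for the Laplacian does not apply as it stands: the perimeter, which normalizes the argument of \cite{OPS1,OPS2}, is absent from the heat expansion, and the invariants of high order have not been computed.

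The purpose of this paper is to solve the compactness problem for this operator, for all smooth bounded plane domains. The curvature is bounded along the lines of \cite{Mel}. Necks are excluded by a direct estimate of the heat trace, which needs neither uniformization nor the low eigenvalues. We do not decide whether two noncongruent plane domains can have the same Dirac spectrum.

The paper is organized as follows.

In Section 2 we describe the boundary problem and prove a comparison lemma for its heat kernel.

In Section 3 we compute the quadratic part of the heat invariants to all orders.

In Section 4 we state and prove the main result, the compactness theorem.

In Section 5 we treat the disk.

\section{The boundary problem and its heat kernel}

Let $X$ be a complete surface with smooth boundary, isometrically immersed in $\R^2$. We parametrize $\partial X$ by arc length, $s\mapsto\gamma(s)$, with $X$ on the left. We write $\tau=\gamma'$, $\nu$ for the inward normal and $\kappa$ for the curvature, so that $\tau'=\kappa\nu$. Normal coordinates are given by
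\[
E(s,r)=\gamma(s)+r\nu(s),\qquad \text{with Jacobian } J=1-\kappa(s)r .
\]
With $\sigma_j$ the Pauli matrices, the operator we study is
\begin{equation}\label{D}
D=-i(\sigma_1\partial_1+\sigma_2\partial_2),\qquad
\operatorname{Dom}D=\{\psi\in H^1(X,\mathbb C^2):\ \psi=(\sigma\cdot\tau)\psi\ \text{ on }\partial X\}.
\end{equation}
The boundary condition reads $\psi_2=(\tau_1+i\tau_2)\psi_1$. It is elliptic, since both coefficients are nowhere vanishing \cite[Section 2]{FGMSS}, and $D$ is self-adjoint \cite{BB,BFSV}. We set
\[
k_X(t;x)=\tr e^{-tD^2}(x,x),\qquad K_X(t)=\int_X k_X(t;x)\,dx .
\]

\medskip\noindent
{\bf Definition 1:} A family of such surfaces has {\it bounded geometry} if there are constants $b>0,C_0,C_1,\dots$, with $bC_0\le 1/2$, such that for every member $|\kappa^{(n)}|\le C_n$ for all $n$ and $E$ embeds $\partial X\times[0,b]$ in $X$.

\medskip
We shall use three standard facts. Their constants are uniform in a family of bounded geometry.

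\medskip
(H1) By elliptic regularity and the Sobolev embedding, the kernel of $f(D)$ is bounded and Lipschitz, with constants at most $C\sup_\lambda(1+\lambda^2)^3|f(\lambda)|$.

\medskip
(H2) The group $e^{i\theta D}$ has propagation speed one, because the boundary condition annihilates the flux $\langle\psi,(\sigma\cdot\nu)\psi\rangle$.

\medskip
(H3) The operator $D^2$ is a Laplacian with mixed Dirichlet and Robin conditions \cite{BG}, so the local heat expansion of \cite{Gre,Gil} applies. For each closed boundary component $\Gamma$, each $N$ and $0<t\le1$,
\begin{equation}\label{local}
\int_\Gamma\int_0^b\Big(k_X-\frac1{2\pi t}\Big)J\,dr\,ds
=\sum_{j<N}t^{(j-1)/2}\int_\Gamma P_j\,ds+O\big(|\Gamma|\,t^{(N-1)/2}\big).
\end{equation}
Here $P_j$ is a universal polynomial in $\kappa,\kappa',\dots$, homogeneous of weight $j$ when $\kappa^{(a)}$ is given weight $a+1$. One has $P_0=0$ and $P_1=-\kappa/12\pi$. Consequently, for compact $X$ with Euler characteristic $\chi(X)$,
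\begin{equation}\label{global}
K_X(t)\sim\frac{|X|}{2\pi t}-\frac{\chi(X)}6+\sum_{j\ge2}t^{(j-1)/2}\int_{\partial X}P_j\,ds .
\end{equation}
Being local, this expansion holds on every compact flat spin surface. It may be differentiated term by term along a smooth family of metrics.

\medskip
As an example, consider the strip $0\le y\le h$. The map $\psi(x,y)\mapsto\sigma_1\psi(x,-y)$ commutes with $D$. The boundary conditions are $\psi=\sigma_1\psi$ at $y=0$ and $\psi=-\sigma_1\psi$ at $y=h$. Reflecting in both sides, we obtain a spinor on the plane with $\psi(x,y+2h)=-\psi(x,y)$. The images produced by an odd number of reflections carry the traceless factor $\sigma_1$. Hence
\begin{equation}\label{strip}
k_{\rm strip}(t;\cdot)=\frac{\vartheta(h^2/t)}{2\pi t},\qquad
\vartheta(u)=\sum_{j\in\Z}(-1)^je^{-j^2u}=\prod_{n\ge1}\frac{1-e^{-nu}}{1+e^{-nu}} .
\end{equation}
The product shows that $\vartheta$ is increasing and that $\vartheta<1$. In the same way, $k=1/2\pi t$ everywhere on a half plane, as on the whole plane.

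In order to compare nearby geometries, let $B$ be a relatively open subset of $X$. An {\it $\varepsilon$-identification} of $B$ with a part of $X'$ consists of:

\begin{itemize}
\item a diffeomorphism $\Phi$ of $B$ onto a relatively open subset of $X'$, preserving boundary points, with $\|d\Phi-I\|\le\varepsilon$;
\item a matrix function $m$, equal to $|\det d\Phi|^{-1/2}$ times a unitary matrix, with $\|m-I\|+\|\nabla m\|\le\varepsilon$, such that $U\psi=(m\psi)\circ\Phi^{-1}$ carries one boundary condition to the other.
\end{itemize}
A preliminary rigid motion is allowed. The map $U$ is an isometry in $L^2$, and
\begin{equation}\label{inter}
\|(D'U-UD)\psi\|\le C\varepsilon\|\psi\|_{H^1}
\end{equation}
for $\psi\in\operatorname{Dom}D$ with compact support in $B$.

The next lemma uses the finite propagation method of Cheeger, Gromov and Taylor \cite{CGT}.

\medskip\noindent
{\bf Lemma 1:} {\it Let $X,X'$ belong to a family of bounded geometry. Let $1\le T\le A^2$ and $0\le\varepsilon A\le1/2$. If the intrinsic ball $B(x,A+2)\subset X$ is $\varepsilon$-identified with a part of $X'$, then}
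\[
|k_X(T;x)-k_{X'}(T;\Phi(x))|\le C\big((\varepsilon A)^{1/4}+e^{-A^2/20T}\big).
\]

\noindent
{\bf Proof:} Write $e^{-T\lambda^2}=(4\pi T)^{-1/2}\int e^{-\theta^2/4T}e^{i\theta\lambda}d\theta$. Insert a smooth cutoff equal to one on $|\theta|\le A/2$ and supported in $|\theta|\le A$. This gives $e^{-T\lambda^2}=f_1+f_2$, where $\hat f_1$ is supported in $[-A,A]$ and
\[
(1+\lambda^2)^3|f_1|\le C,\qquad (1+\lambda^2)^3|f_2|\le Ce^{-A^2/20T}.
\]
By (H1), the contribution of $f_2$ satisfies the required bound.

For $0<\varrho\le1$, choose a smooth function $g\ge0$ of integral one, supported in the interior of $X$ within distance $\varrho$ of $x$, with $\|g\|\le C\varrho^{-1}$ and $\|g\|_{H^1}\le C\varrho^{-2}$. Let $\psi=ge$, with $e$ a vector of the standard basis of $\mathbb C^2$.

For $|\theta|\le A$, the spinor $e^{i\theta D}\psi$ is supported in $B(x,A+1)$ by (H2), and its $H^1$ norm is at most $C\varrho^{-2}$. Duhamel's formula and (\ref{inter}) give
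\[
\|e^{i\theta D'}U\psi-Ue^{i\theta D}\psi\|\le C\varepsilon A\varrho^{-2}.
\]
Therefore
\[
|\langle U\psi,f_1(D')U\psi\rangle-\langle\psi,f_1(D)\psi\rangle|\le C\varepsilon A\varrho^{-3}.
\]
Sum over $e$. By the Lipschitz bound in (H1), the two sums differ by $O(\varrho+\varepsilon)$ from the matrix traces of the kernels at $\Phi(x)$ and at $x$, respectively. It remains to take $\varrho=(\varepsilon A)^{1/4}$, or to let $\varrho\to0$ if $\varepsilon=0$. \qed

\section{The heat invariants of high order}

For $j\ge2$, the part of $P_j$ linear in $\kappa$ is a derivative. Modulo derivatives, the quadratic part vanishes for odd $j$, and it is a multiple of $(\kappa^{(n)})^2$ for $j=2n+2$. Thus
\begin{equation}\label{structure}
\int_{\partial X}P_{2n+2}\,ds=c_n\int_{\partial X}(\kappa^{(n)})^2ds+\int_{\partial X}Q_n\,ds ,
\end{equation}
where every monomial of $Q_n$ has weight $2n+2$ and at least three factors. In particular $Q_0=0$. We need to know that no $c_n$ vanishes.

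\medskip\noindent
{\bf Proposition 1:} {\it For every $n\ge0$,}
\begin{equation}\label{cn}
c_n=\frac{(-1)^{n+1}}{8\pi^{3/2}\,4^n\,n!}\int_0^1\beta^2(1-\beta^2)^{n+1/2}\,d\beta\neq0 .
\end{equation}

\noindent
{\bf Proof:} Since $c_n$ is universal, it suffices to evaluate it on one family. Let $X_\epsilon$ be the cylinder $(\R/2\pi\Z)\times[0,1]$ with the metric
\[
e^{2\epsilon u}(dx^2+dy^2),\qquad u=\cos x\cosh y .
\]
This metric is flat because $u$ is harmonic. The curvature of the boundary is $0$ at $y=0$ and $\epsilon\phi+O(\epsilon^2)$ at $y=1$, where $\phi(x)=\sinh(1)\cos x$. Since $\|\phi^{(n)}\|=\|\phi\|$ in $L^2(\R/2\pi\Z)$, formula (\ref{global}) shows that the coefficient of $\epsilon^2$ in $K_{X_\epsilon}(t)-|X_\epsilon|/2\pi t$ has the expansion
\begin{equation}\label{target}
\|\phi\|^2\sum_{n\ge0}c_nt^{n+1/2}.
\end{equation}

We now compute this coefficient directly. By conformal covariance, the Dirac operator of $X_\epsilon$ is similar to $VD$, where $V=e^{-\epsilon u}$ and $D$ is the operator of $X_0$.

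Extend $u$ evenly in $y$ to the torus $Y=(\R/2\pi\Z)\times(\R/2\Z)$, and consider spinors on $Y$ that are antiperiodic in $y$. The involution $\psi(x,y)\mapsto\sigma_1\psi(x,-y)$ commutes with $VD$, and its fixed space realizes our boundary problem. The matrix $\sigma_3$ commutes with $(VD)^2$ and exchanges the two eigenspaces of the involution. Hence
\begin{equation}\label{half}
K_{X_\epsilon}(t)=\tfrac12\Tr_Y e^{-t(VD)^2}.
\end{equation}

The extended $u$ is Lipschitz, so $(VD)^2$ is an analytic family with constant domain $H^2$. We have $(VD)^2=D^2+\epsilon A_1+\epsilon^2A_2+\cdots$, with
\[
A_1=-(uD^2+DuD),\qquad A_2=uDuD+\tfrac12(u^2D^2+Du^2D).
\]
By Duhamel's formula, the coefficient of $\epsilon^2$ in the trace is
\[
-t\Tr(A_2e^{-tD^2})+\frac{t^2}2\int_0^1\Tr\big(A_1e^{-\alpha tD^2}A_1e^{-(1-\alpha)tD^2}\big)\,d\alpha .
\]

Write $u=\sum_q\hat u(q)e^{iq\cdot(x,y)}$, with $q\in\Z\times\pi\Z$. For a spinor momentum $p$, put $p'=p+q$ and $P=p+p'$. The matrix element of $A_1$ from $p$ to $p'$ is $-\hat u(q)(\sigma\cdot P)(\sigma\cdot p)$, and
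\[
\tr\big[(\sigma\cdot P)(\sigma\cdot p')(\sigma\cdot P)(\sigma\cdot p)\big]
=\tfrac12|P|^4-(P\cdot q)^2+\tfrac12|P|^2|q|^2=:S .
\]
By Poisson summation, the sums over $p$ may be replaced by integrals. The error for each $q$ is $O(e^{-c/t})(1+|q|^2)|\hat u(q)|^2$, which is summable because $u\in H^1$. (The terms of degree four in $q$ lose two powers of $|q|$ in the integration over $\alpha$.) Up to $O(t^\infty)$, the coefficient is therefore $|Y|\sum_q|\hat u(q)|^2W(q)$, where
\[
W(q)=\int\frac{d^2p}{(2\pi)^2}\Big[-2t\,(p\cdot p'+|p|^2)e^{-t|p|^2}
+\frac{t^2}2\int_0^1S\,e^{-t(\alpha|p'|^2+(1-\alpha)|p|^2)}d\alpha\Big].
\]

The first term equals $-1/\pi t$. In the second, put $\beta=1-2\alpha$, $l=p+\alpha q$ and $z=t|q|^2$. Then $P=2l+\beta q$, and the exponent is $-t|l|^2-z(1-\beta^2)/4$. The Gaussian integral over $l$ yields
\[
\frac1{8\pi t}\int_0^1\Big(16+8\beta^2z-\tfrac12\beta^2(1-\beta^2)z^2\Big)e^{-z(1-\beta^2)/4}\,d\beta .
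\]
The first two terms of this integrand form the derivative of $16\beta e^{-z(1-\beta^2)/4}$. Thus
\begin{equation}\label{W}
W(q)=\frac1{\pi t}-\frac{t|q|^4}{16\pi}\int_0^1\beta^2(1-\beta^2)\,e^{-t|q|^2(1-\beta^2)/4}\,d\beta .
\end{equation}
For smooth metrics on surfaces without boundary, second order formulas of this kind are known \cite{BV,FWW}.

After the factor $1/2$ in (\ref{half}) is included, the term $1/\pi t$ gives exactly the coefficient of $\epsilon^2$ in $|X_\epsilon|/2\pi t$. For the other term, note that $\Delta u=-2\phi(x)\delta(y-1)$ on $Y$. So $|q|^2|\hat u(q)|=|\hat\phi(q_1)|$, which vanishes unless $q_1=\pm1$. Moreover $|Y|=4\pi$, $\|\phi\|^2=2\pi\sum|\hat\phi(q_1)|^2$, and, uniformly in $\beta$,
\[
\sum_{q_2\in\pi\Z}e^{-tq_2^2(1-\beta^2)/4}=\frac{2+O(t^\infty)}{\sqrt{\pi t(1-\beta^2)}} .
\]
We conclude that (\ref{target}) is the expansion of
\[
-\frac{\|\phi\|^2\sqrt t}{8\pi^{3/2}}\int_0^1\beta^2\sqrt{1-\beta^2}\;e^{-t(1-\beta^2)/4}\,d\beta ,
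\]
which proves (\ref{cn}). \qed

\medskip
In particular, $c_0=-1/(128\sqrt\pi)$.

\section{Compactness of isospectral sets}

From now on, a {\it domain} is a bounded connected open set $\Omega\subset\R^2$ with smooth boundary. We denote by $\mu_1(\Omega)\le\mu_2(\Omega)\le\cdots$ the eigenvalues of $|D|$, repeated according to multiplicity.

\medskip\noindent
{\bf Definition 2:} A set $\mathcal S$ of domains is {\it eventually isospectral} if there is $j_0$ such that $\mu_j(\Omega)$ is independent of $\Omega\in\mathcal S$ for every $j\ge j_0$.

\medskip
Isospectral sets are the case $j_0=1$. We can now state our main result.

\medskip\noindent
{\bf Theorem 1:} {\it Let $\mathcal S$ be an eventually isospectral set of domains.

a) All the members of $\mathcal S$ have the same area and the same number of boundary components. There are constants $C_n$ such that $|\kappa^{(n)}|\le C_n$ on $\partial\Omega$, for all $n\ge0$ and all $\Omega\in\mathcal S$.

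b) There is $w_0>0$ such that, for every $\Omega\in\mathcal S$, each point of $\partial\Omega$ lies on the boundary of an open disk of radius $w_0$ contained in $\Omega$. The lengths $|\partial\Omega|$ are uniformly bounded.

c) Every sequence in $\mathcal S$ has a subsequence $\Omega_i$ with the following property. After translating each $\Omega_i$, there are a compact surface $M$ and diffeomorphisms $\varphi_i:M\to\overline\Omega_i$ that converge in $C^\infty(M,\R^2)$ to an immersion $\varphi$. This immersion is injective on the interior of $M$.}

\medskip
As for the Laplacian, the boundary of the limit is allowed to touch itself from the outside. The limit is nevertheless a smooth flat surface, diffeomorphic to all the $\overline\Omega_i$.

\medskip\noindent
{\bf Proof:} All constants below may depend on $\mathcal S$, but not on $\Omega\in\mathcal S$.

For $\Omega,\Omega'\in\mathcal S$, the difference $K_\Omega(t)-K_{\Omega'}(t)$ is an entire function of $t$, bounded by $j_0\mu_{j_0}^2t$ for $t>0$. By (\ref{global}), the quantities $|\Omega|$, $\chi(\Omega)$ and $\int P_{2n+2}\,ds$, $n\ge0$, are constant on $\mathcal S$. Comparing with one fixed member of $\mathcal S$, we also obtain the uniform estimate
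\begin{equation}\label{uniform}
\Big|K_\Omega(t)-\frac{|\Omega|}{2\pi t}+\frac{\chi(\Omega)}6-c_0\sqrt t\int_{\partial\Omega}\kappa^2ds\Big|\le Ct,\qquad 0<t\le1 .
\end{equation}

\medskip
{\it Proof of a).} The number of boundary components is $2-\chi(\Omega)$. Since $c_0\ne0$, the norm $\|\kappa\|_2$ on $\partial\Omega$ is constant on $\mathcal S$. Each component has total curvature $\pm2\pi$, so its length is at least $4\pi^2/\|\kappa\|_2^2$. The Gagliardo--Nirenberg inequalities therefore hold on $\partial\Omega$ with uniform constants. For $n\ge1$ and $H=1+\|\kappa^{(n)}\|_2$, they give
\[
\|\kappa^{(a)}\|_2\le CH^{a/n}\quad(a\le n),\qquad
\|\kappa^{(a)}\|_\infty\le CH^{(a+1/2)/n}\quad(a<n).
\]

A monomial of $Q_n$ with $p\ge3$ factors contains $2n+2-p\le2n-1$ derivatives in all. After integrating by parts, no factor has more than $n$ derivatives, and at most one has exactly $n$. Estimate the two highest factors in $L^2$ and the others in $L^\infty$. The resulting power of $H$ is
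\[
\frac{2n+2-p+(p-2)/2}{n}\le2-\frac1{2n}.
\]
By (\ref{structure}) and Proposition 1, $H^2\le CH^{2-1/(2n)}$. So $H$ is bounded for every $n$, and a) follows.

\medskip
{\it Proof of b).} Dilating all the domains by one fixed factor, we may assume that $|\kappa|\le1$. Let $r_0>0$ be a small absolute constant. Denote by $c(s)$ the largest $r\le r_0$ such that the open disk with center $E(s,r)$ and radius $r$ lies in $\Omega$. Put
\[
w=\min_sc(s)>0,\qquad \ell(r)=\big|\{s:\ c(s)\le r\}\big| .
\]
The map $E$ sends $\{0<r<c(s)\}$ injectively onto the points of $\Omega$ at distance less than $r_0$ from $\partial\Omega$, up to the cut locus, which is a null set. As $J\ge1/2$,
\begin{equation}\label{length}
|\partial\Omega|\le2|\Omega|/w .
\end{equation}
Thus we only have to bound $w$ from below. We first describe the domain near a boundary point.

\medskip\noindent
{\bf Lemma 2:} {\it Take Cartesian coordinates $(x,y)$ with origin $\gamma(s)$ and axes $\tau(s),\nu(s)$. Let $y=f_1(x)$ be the boundary arc through the origin. There is an absolute constant $C_*\ge5$ such that the following holds for all sufficiently small $R$.

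i) If $c(s)>C_*R$, then $\{|x|<5R,\ f_1(x)<y<5R\}\subset\Omega$.

ii) If $c(s)\le C_*R$, there is a second boundary arc $y=f_2(x)$ such that $\{|x|<5R,\ f_1(x)<y<f_2(x)\}\subset\Omega$. With $h(s)=f_2(0)$,
\[
2c(s)\le h(s)\le3c(s),\qquad |f_2'(0)|\le C\sqrt{h(s)},\qquad |f_1''|,\ |f_2''|\le2 .
\]}

\noindent
{\bf Proof:} Consider two disjoint arcs of unit length and curvature at most one, whose midpoints are at a small distance $d$. Their tangent lines at the midpoints make an angle $O(\sqrt d)$, since otherwise the arcs would cross.

Hence the part of $\partial\Omega$ in a small fixed neighborhood of the origin lies on finitely many disjoint, nearly horizontal graphs over a fixed interval. If none of them lies above $f_1$, we are in case i). Otherwise, let $f_2$ be the lowest one above $f_1$. The region between $f_1$ and $f_2$ is contained in $\Omega$, and $|f_2'(0)|\le C\sqrt{f_2(0)}$.

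A disk of radius at most $r_0$ tangent to $f_1$ at the origin does not meet $f_1$ again. So the growth of the inscribed disk is stopped only by $f_2$, which gives $2c(s)\le f_2(0)\le3c(s)$ whenever $c(s)<r_0$. Both assertions follow. \qed

\medskip
Assume now that $w$ is very small; we will reach a contradiction. The idea is to evaluate the heat trace at a time close to $w^2$. By (\ref{strip}), every neck lowers the trace at that time, so different necks cannot compensate one another.

\medskip
{\it Choice of the time.} Applying Lemma 2 at a minimum point $s_0$ of $c$, we see that $c(s)\le2w$ for $|s-s_0|\le w$. Hence $\ell(2w)\ge w$. Set
\[
\eta=1/100,\qquad \rho_j=2w^{1-j\eta/40}\quad(0\le j\le40).
\]
By (\ref{length}), $\ell(\rho_{40})/\ell(\rho_0)\le Cw^{-2}$. So there is $j<40$ with $\ell(\rho_{j+1})\le Cw^{-1/20}\ell(\rho_j)$. For this $j$, put
\[
\rho=\rho_j,\qquad t=\rho^2,\qquad R=w^{-\eta/80}\rho .
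\]
For small $w$ we have $C_*R\le\rho_{j+1}$, and therefore
\begin{equation}\label{scales}
2w\le\rho\le R\le2w^{1-\eta},\qquad \ell(\rho)\ge w,\qquad
\ell(C_*R)\le Cw^{-1/20}\ell(\rho).
\end{equation}

\medskip
{\it The collar.} Let $\mathcal C=\partial\Omega\times[0,r_0]$, immersed in the plane by $E$, with the condition (\ref{D}) on its whole boundary. Its image may overlap itself, but as an abstract surface it has no necks. By a), these collars form a family of bounded geometry, with $b=r_0/3$. Write $k_0=1/2\pi t$ and
\[
I(t)=\int_{\partial\Omega}\int_0^b(k_{\mathcal C}-k_0)J\,dr\,ds .
\]
We use (\ref{local}) with $N=3$, together with (\ref{uniform}), (\ref{length}) and (\ref{scales}). This gives
\begin{equation}\label{small}
\big|K_\Omega(t)-|\Omega|k_0-I(t)\big|\le C(1+|\partial\Omega|)\,t\le Cw^{1-2\eta}.
\end{equation}

\medskip
{\it Local comparison.} After dilation by $1/w$, the surfaces $\overline\Omega$ and $\mathcal C$, the plane, the half plane and all strips of width at least $2w$ belong to one family of bounded geometry. We apply Lemma 1 to the dilated surfaces, with $T=t/w^2$ and $A=R/w$. The kernels then acquire a factor $w^{-2}$. Since $A^2/T=w^{-\eta/40}$, the exponential error is $O(w^\infty)$. In the original units, the balls in Lemma 1 have radius $R+2w\le2R$. There are three cases.

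\smallskip
1) At points farther than $2R$ from the boundary, the ball is a Euclidean disk. Thus $k_\Omega=k_0+O(w^\infty)$ there, and likewise for $k_{\mathcal C}$.

\smallskip
2) If $c(s)>C_*R$ and $r\le2R$, Lemma 2 i) shows that the balls about $E(s,r)$ in $\overline\Omega$ and about $(s,r)$ in $\mathcal C$ are isometric. Thus $k_\Omega=k_{\mathcal C}+O(w^\infty)$ at these points.

\smallskip
3) If $c(s)\le C_*R$, let $h=h(s)$, so that $2w\le h\le CR$. We straighten the region of Lemma 2 ii) by
\[
\Phi(x,y)=\Big(x,\ h\,\frac{y-f_1(x)}{f_2(x)-f_1(x)}\Big),\qquad
m=|\det d\Phi|^{-1/2}e^{i\alpha\sigma_3/2},
\]
where $\alpha$ interpolates linearly in $y$ between $\arctan f_1'$ and $\arctan f_2'$. This carries the boundary conditions to those of the strip of width $h$. For $|x|<5R$,
\[
|f_1'|+|f_2'|\le C(\sqrt h+R),\qquad |f_2-f_1-h|\le C(R\sqrt h+R^2).
\]
It follows that
\[
\|d\Phi-I\|+\|m-I\|+w\|\nabla m\|\le Cw^{1/2-\eta}.
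\]
After dilation we thus have an $\varepsilon$-identification with $\varepsilon=Cw^{1/2-\eta}$. Normal coordinates, with the corresponding rotation of the spinors, identify the balls in $\mathcal C$ with parts of a half plane, with an even smaller $\varepsilon$. Since $(\varepsilon A)^{1/4}\le Cw^{1/8-\eta/2}=Cw^{0.12}$, Lemma 1 and (\ref{strip}) give
\begin{equation}\label{thin}
\begin{array}{ll}
k_\Omega-k_0=-k_0\big(1-\vartheta(h^2/t)\big)+O(w^{-2+0.12}), & \quad r<\min(c(s),2R),\\[4pt]
k_{\mathcal C}-k_0=O(w^{-2+0.12}), & \quad r\le2R .
\end{array}
\end{equation}

\medskip
{\it Conclusion.} By 1), 2) and (\ref{length}), only the set $\mathcal T=\{s:\ c(s)\le C_*R\}$ contributes to the left-hand side of (\ref{small}), up to $O(w^\infty)$. By (\ref{thin}),
\begin{align*}
K_\Omega(t)-|\Omega|k_0-I(t)
={}&-k_0\int_{\mathcal T}\big(1-\vartheta(h(s)^2/t)\big)\int_0^{\min(c(s),2R)}J\,dr\,ds\\
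&+O\big(w^{-2+0.12}R\,\ell(C_*R)\big)+O(w^\infty).
\end{align*}
The integrand is positive on all of $\mathcal T$. Where $c(s)\le\rho$ we have $h(s)^2/t\le9$, so it is at least $(1-\vartheta(9))\,w/2$ there. Using (\ref{scales}), we obtain constants $c_*,C>0$ such that
\[
K_\Omega(t)-|\Omega|k_0-I(t)\le\frac{\ell(\rho)}w\big(-c_*w^{0.02}+Cw^{0.06}\big)+O(w^\infty)
\le-\frac{c_*}2\,w^{0.02}
\]
for small $w$. This contradicts (\ref{small}). Hence $w$ is bounded below by some $w_0>0$, and (\ref{length}) completes the proof of b).

\medskip
{\it Proof of c).} Translate the domains so that they contain the origin. Their diameters are bounded by b). Parametrize each boundary component proportionally to arc length. By a) and b), along a subsequence the boundaries converge in $C^\infty$ to a finite family $\gamma_\infty$ of immersed closed curves.

The normal coordinate maps $E_i$ are injective for $0\le r<w_0$, and the distance from $E_i(s,r)$ to $\partial\Omega_i$ is $r$. They converge in $C^\infty$ to a local diffeomorphism $E_\infty$. This map is injective for $0<r<w_0$, because a double point would persist for large $i$.

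Let $\Omega_\infty$ be the set of points outside $\gamma_\infty$ about which $\gamma_\infty$ has winding number one. Passing to the limit, we see that $E_\infty$ maps $\{0<r<w_0\}$ onto the points of $\Omega_\infty$ at distance less than $w_0$ from $\gamma_\infty$. We attach the circles $r=0$ to $\Omega_\infty$ by means of this collar. The result is a compact surface $M$ with an immersion $\varphi:M\to\R^2$, which is the inclusion on the interior.

Let $\zeta(r)$ be a smooth cutoff, equal to one near $r=0$ and to zero for $r\ge w_0/2$. Define $\varphi_i=\zeta E_i+(1-\zeta)E_\infty$ on the collar, and $\varphi_i=\varphi$ elsewhere. Then $\varphi_i\to\varphi$ in $C^\infty$. For large $i$, the map $\varphi_i$ is an orientation preserving immersion whose restriction to $\partial M$ parametrizes $\partial\Omega_i$. The number of preimages of a point outside $\partial\Omega_i$ equals the winding number of $\partial\Omega_i$ about it. So $\varphi_i$ is a diffeomorphism onto $\overline\Omega_i$. \qed

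\section{The disk}

For a disk of radius $a$, formulas (\ref{global}) and (\ref{cn}) give
\[
K(t)=\frac{a^2}{2t}-\frac16-\frac{\sqrt{\pi t}}{64\,a}+O(t).
\]
The term of order $t^{-1/2}$ is absent, so the classical isoperimetric inequality cannot be used to recognize the disk. Its place is taken by the elastic isoperimetric inequality of Bucur and Henrot \cite{BH} and of Ferone, Kawohl and Nitsch \cite{FKN}. It states that every simply connected domain satisfies
\begin{equation}\label{elastic}
|\Omega|\Big(\int_{\partial\Omega}\kappa^2ds\Big)^2\ge4\pi^3 ,
\end{equation}
with equality only for disks.

\medskip\noindent
{\bf Corollary 1:} {\it If $\mu_j(\Omega)$ coincides with the $j$-th eigenvalue of a disk for all large $j$, then $\Omega$ is a disk of the same radius.}

\medskip\noindent
{\bf Proof:} As at the beginning of the proof of Theorem 1, we have $|\Omega|=\pi a^2$, $\chi(\Omega)=1$ and $\int\kappa^2ds=2\pi/a$. So $\Omega$ is simply connected and equality holds in (\ref{elastic}). \qed

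\end{document}
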